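\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ringO}{\mathcal{O}}
\newcommand{\Homol}{\operatorname{H}}
\newcommand{\Farrell}{\widehat{\operatorname{H}}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Dih}{\mathcal{D}}
\newcommand{\Afour}{\mathcal{A}_4}
\newcommand{\Sfour}{\mathcal{S}_4}
\newcommand{\Sthree}{\mathcal{S}_3}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\vcd}{\operatorname{vcd}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\diag}{\operatorname{diag}}
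\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bfseries Remark}

\title[Cohomology of subgroups of $\PGL_2(\C)$ above their vcd]{The cohomology of subgroups of $\PGL_2(\C)$ \\ above their virtual cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Farrell--Tate cohomology with prime field coefficients, in all degrees, of every finitely generated subgroup of $\PGL_2(\C)$ which has finite virtual cohomological dimension (vcd) and finitely many conjugacy classes of finite subgroups.
From an explicit degree on, we obtain a closed dimension formula, the integral homology and the mod~$2$ cohomology ring.
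For the irreducible lattices in products of copies of $\PGL_2(\R)$ and $\PGL_2(\C)$, this covers all degrees above the vcd.
In particular, Rahm's formulae for the Bianchi groups in terms of numbers of conjugacy classes of finite subgroups extend, at all primes, to the finite index subgroups in $\PSL_2$ over the integers of any number field.
Over rings of $S$--integers, we find the exact range in which they hold, and we show that below this range the numbers of conjugacy classes need not determine the homology, even above the vcd.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a group of finite virtual cohomological dimension (vcd).
Above the vcd, its cohomology agrees with its Farrell--Tate cohomology $\Farrell^*$ (Farrell cohomology for short), which is governed by the finite subgroups and their normalizers \cite[Chapter~X]{Brown}.
For the finite index subgroups in the Bianchi groups $\PSL_2(\ringO_K)$, with $K$ imaginary quadratic and $\ringO_K^\times=\{\pm1\}$, Rahm \cite[Theorem~2]{Rahm} has shown that much less information suffices: the numbers of conjugacy classes of finite subgroups give the dimensions of the homology above the vcd.
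In this paper, we find out how far this phenomenon extends.

At odd primes, Rahm and Wendt \cite{RahmWendt} have computed the Farrell cohomology of $\SL_2$ over rings of $S$--integers under a regularity assumption.
They exclude the prime~$2$, where the tetrahedral, octahedral and icosahedral subgroups interfere.
At that prime, the closest earlier results concern the Bianchi groups.
Their integral homological torsion is treated in \cite{RahmTorsion}, their mod~$2$ cohomology rings are described for four types of components of the torsion sub-complex in \cite{Berkove} and \cite[Section~6]{Rahm}, and the passage to $\SL_2$ and its congruence subgroups is made in \cite{BerkoveRahm,BLR}.
See \cite{Survey} for a survey, and \cite{Hughes} for the Fuchsian groups.
The substance of the present paper is at the prime~$2$.
At odd primes, we only follow the argument of \cite{RahmWendt}.

\subsection*{Results for $\PSL_2$ over rings of integers}
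We denote by $\Dih_n$ the dihedral group of order~$2n$.
Extending the notation of \cite{Kraemer,Rahm}, we count the conjugacy classes of finite subgroups of~$\Gamma$ by the following symbols.
$$\begin{array}{|l|c|c|c|c|}
\hline \text{Type of subgroup} & \Z/n & \Dih_n & \Afour & \Sfour \\
\hline \text{Number of conjugacy classes} & \lambda_{2n} & \mu_n & \mu_T & \mu_O \\
\hline
\end{array}$$
We abbreviate
$$\mu_n^* := \mu_n-\mu_{2n}+\mu_{4n}-\mu_{8n}+\cdots, \qquad \beta := 2\mu_T-\mu_O, \qquad \alpha := 2\mu_2^*-\beta .$$
For a number field $K$ and a prime $\ell$, let $\rho_\ell$ be the number of complex places of $K$, lowered by one if $K$ contains a primitive $2\ell$--th root of unity $\zeta_{2\ell}$.
By $\PSL_2$ we mean $\SL_2/\{\pm1\}$.

\begin{theorem}\label{integers}
Let $K$ be any number field, and let $\Gamma$ be any finite index subgroup in $\PSL_2(\ringO_K)$.
For all $q>\vcd\Gamma$, the dimension of $\Homol_q(\Gamma;\F_2)$ is
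\begin{equation}\label{even}
2^{\rho_2}\lambda_4+\mu_2^*\left(q-2-\frac{3\rho_2}{2}\right)+\beta\left(\frac{\rho_2}{2}-\left\lfloor\frac{q-1}{3}\right\rfloor\right),
\end{equation}
and for each odd prime $\ell$, the dimension of $\Homol_q(\Gamma;\F_\ell)$ is
\begin{equation}\label{odd}
2^{\rho_\ell}\lambda_{2\ell}-\frac{\mu_\ell^*}{2^{\rho_\ell}}\sum_{j\,:\;q+j\,\equiv\,1,2 \bmod 4}\binom{\rho_\ell}{j}.
\end{equation}
Moreover, the $\rho_\ell$ and the numbers of conjugacy classes of finite subgroups determine $\Homol_q(\Gamma;\Z)$.
\end{theorem}

For $\rho_2=\rho_3=1$ and $K$ imaginary quadratic, these are Rahm's formulae.
For the full groups $\PSL_2(\ringO_K)$, the conjugacy classes have been studied number-theoretically by Kr\"amer~\cite{Kraemer}.

\subsection*{Results for subgroups of $\PGL_2(\C)$}
\emph{Throughout this article, $\Gamma$ is a finitely generated subgroup of $G:=\PGL_2(\C)$, of finite vcd and with finitely many conjugacy classes of finite subgroups.}
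It need not be discrete in $G$.
This includes the finitely generated Kleinian groups~\cite{FeighnMess} and the $S$--arithmetic subgroups in all forms of $\PGL_2$ over number fields~\cite{BorelSerre2}.

Let $\CC$ represent the conjugacy classes of non-trivial maximal finite cyclic subgroups of $\Gamma$.
The normalizer of $C\in\CC$ has the shape $N_C=\Z^{r(C)}\rtimes F_C$, where $F_C$ is either $C$ or $\Dih_{|C|}$ (Lemma~\ref{normalizers}).
Accordingly, we say that $C$ is \emph{of cyclic type} or \emph{of dihedral type}.
An involution $t$ lies in a unique maximal finite cyclic subgroup, from which it inherits its type, its rank $r(t)$ and its centralizer $N_t$.
Sums and products over $t$ run through the conjugacy classes of involutions.
Put
$$h(q):=\sum_{t}2^{r(t)}-\sum_{t\text{ dihedral}}r(t)\,2^{r(t)-1}+\mu_2^*\,(q-2)-\beta\left\lfloor\frac{q-1}{3}\right\rfloor .$$
Let $\delta$ be the maximum of $r(t_1)+r(t_2)+r(t_3)$ over the Klein four-subgroups $\{1,t_1,t_2,t_3\}$ of~$\Gamma$, with $\delta=0$ if there are none.

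Fix a Klein four-group $V\subset G$, and write $R:=\Homol^*(V;\F_2)$.
For $1\neq a\in V$, let $x_a\in R_1$ be the character with kernel $\langle a\rangle$.
The invariants of $\operatorname{Aut}(V)=\Sthree$ in $R$ form the ring $P:=\Homol^*(BG;\F_2)=\F_2[w_2,w_3]$, where $w_3=\prod_a x_a$.
Let $\Omega$ be the finite set of conjugacy classes of embeddings $\omega:V\to\Gamma$.
An \emph{$a$--block} is a non-empty fibre of the map sending $\omega\in\Omega$ to the conjugacy class of $\omega(a)$.
It is an affine space over $\F_2$ (Lemma~\ref{blocks}).
Let $M$ be the set of functions $f:\Omega\to R$ such that
\begin{equation}\label{congruences}
\sum_{\omega\in L}f(\omega)\equiv0 \mod x_a^{\dim L}
\end{equation}
for every $a\neq 1$ and every affine subspace $L$ of an $a$--block.
Finally, let $\RR:=M^{\Sthree}$ consist of those $f\in M$ with $f(\omega\circ\sigma)=\sigma^*f(\omega)$ for all $\sigma\in\Sthree$.

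\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] $\RR$ is a graded ring, and a free $P$--module of rank $|\Omega|$.
The degrees $d_1,\dots,d_{|\Omega|}$ of a homogeneous basis, which we call the \emph{exponents} of $\Gamma$, lie between $0$ and $\delta+3$.
\item[(b)] For all $q\in\Z$,
$$\dim\Farrell^q(\Gamma;\F_2)=h(q)+\sum_{k\,:\;d_k>q}\left\lfloor\frac{d_k-q-1}{3}\right\rfloor .$$
In particular, this dimension is $h(q)$ for all $q\geq\delta$.
\item[(c)] Restriction induces a surjective ring homomorphism
$$\Farrell^{\geq0}(\Gamma;\F_2)\longrightarrow\RR\times\prod_{t\ \mathrm{cyclic}}\Farrell^{\geq0}(N_t;\F_2),$$
which is bijective in all degrees $q\geq\delta$.
\end{enumerate}
\end{theorem}

The groups $N_t$ in (c) are finitely generated Abelian.
As the map in (c) consists of restrictions, it also gives the Steenrod operations on $\Homol^q(\Gamma;\F_2)$ for $q\geq\max(\delta,\vcd\Gamma+1)$.

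For the integral homology, let $\Z(j)$ be the module $\Z$ on which $C$ acts trivially and the other elements of $F_C$ act by $(-1)^j$.
For a finite Abelian group, a subscript $(n)$ denotes the sum of its $\ell$--primary parts over the primes $\ell\mid n$.
Let $p(n):=\dim P_n$ be the number of solutions of $2u+3v=n$ in non-negative integers.
Put $e_q:=q/2$ for $q$ even, and $e_q:=(q+3)/2$ for $q$ odd.

\begin{theorem}\label{integral}
For all $q\geq\max(\delta,\vcd\Gamma+1)$, there is an isomorphism of finite Abelian groups
$$\Homol_q(\Gamma;\Z)\oplus(\Z/2)^{\alpha e_q+\beta p(q-1)}\;\cong\;\bigoplus_{C\in\CC}\;\bigoplus_{j=0}^{r(C)}\Big(\Homol_{q-j}\big(F_C;\Z(j)\big)_{(|C|)}\Big)^{\binom{r(C)}{j}} .$$
\end{theorem}

\begin{corollary}\label{lattices}
Let $\Gamma$ be an irreducible lattice in $\PGL_2(\R)^m\times\PGL_2(\C)^n$.
Then $\delta\leq\vcd\Gamma+1$.
Hence in all degrees $q$ above the vcd, $\dim\Homol_q(\Gamma;\F_2)=h(q)$, the mod~$2$ cohomology ring is given by Theorem~\ref{main}(c), and the integral homology by Theorem~\ref{integral}.
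\end{corollary}

\subsection*{Results for $\PSL_2$ over rings of $S$--integers}
One would like Theorem~\ref{integers} to hold over every ring of $S$--integers $\ringO_{K,S}$, where $S$ is a finite set of places containing the infinite ones.
This turns out to be false, and we can say in which degrees.
Let now $\rho_\ell$ be $|S|-1$ if $\zeta_{2\ell}\in K$, and otherwise the number of places in $S$ which split completely in $K(\zeta_{2\ell})$.
Join two classes of involutions of dihedral type if they meet a common Klein four-subgroup, and let $\kappa$ be the number of connected components of the resulting graph.

\begin{theorem}\label{Sintegers}
Let $\Gamma$ be a finite index subgroup in $\PSL_2(\ringO_{K,S})$.
For odd $\ell$, Formula~\eqref{odd} gives $\dim\Farrell^q(\Gamma;\F_\ell)$ for all $q\in\Z$.
At the prime $2$, the following holds.
\begin{enumerate}
\item[(a)] If $\mu_2=0$, Formula~\eqref{even} gives $\dim\Farrell^q(\Gamma;\F_2)$ for all $q$.
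If $\mu_2>0$, it does so if and only if $q\geq3\rho_2$; in degree $3\rho_2-1$, it is too small by exactly $\kappa$.
\item[(b)] Suppose that $\Gamma=\PSL_2(\ringO_{K,S})$, and that $S$ contains those places above $2$ which are ramified over $\Q$.
Then the exponents are the numbers $3j$, $0\leq j\leq\rho_2+1$, with multiplicities $2^{-\rho_2-1}\beta\binom{\rho_2+1}{j}$.
\item[(c)] The group $\PSL_2(\Z[i,\frac16])$, whose vcd is $4$, has two finite index subgroups which have the same number of conjugacy classes of each type of finite subgroups, but for which $\Homol_5(-;\F_2)$ has dimension $25$ and $26$, respectively.
\end{enumerate}
\end{theorem}

Two points remain open.
In the range $\vcd\Gamma<q<\delta$, which is empty for the lattices of Corollary~\ref{lattices}, we determine neither the $2$--primary integral homology nor the ring structure beyond the quotient in Theorem~\ref{main}(c).
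And while the exponents can always be computed from \eqref{congruences} by finite linear algebra, we have no closed expression for them in general.

\subsection*{Organization of the paper}
In Section~\ref{sec:classes}, we describe the normalizers, count conjugacy classes, and settle the odd primes.
Section~\ref{sec:exponents} treats the module $M$.
In Section~\ref{sec:reduction}, we introduce our method: we replace $\Gamma$ by an action of $V$ whose torsion sub-complex consists, up to homotopy, of tori meeting in points.
This adapts Quillen's use of flag manifolds \cite{Quillen} to Farrell cohomology; the congruences \eqref{congruences} are of the kind which goes back to Chang and Skjelbred \cite{ChangSkjelbred} (see \cite{AFP} for mod~$2$ coefficients).
We prove Theorems~\ref{main} and~\ref{integral} in Section~\ref{sec:Farrell}, and apply them to lattices and $S$--arithmetic groups in Section~\ref{sec:arithmetic}.

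\section{Conjugacy classes of finite subgroups and their normalizers}\label{sec:classes}

We use the following classical facts about $G$.
A non-trivial element $g$ of finite order lies in a unique maximal torus $T\cong\C^\times$.
The normalizer of $\langle g\rangle$ is $T\rtimes\Z/2$, and its elements outside $T$ are involutions which invert $T$.
All embeddings $V\to G$ are conjugate, $V$ is its own centralizer, and its normalizer is of type $\Sfour$.

\begin{lemma}\label{normalizers}
Every non-trivial torsion element $g\in\Gamma$ lies in a unique maximal finite cyclic subgroup $C$.
We have $A_C:=\Gamma\cap T\cong C\times\Z^{r(C)}$.
The normalizer $N_C$ of $C$ in $\Gamma$ is also that of $\langle g\rangle$, and is either $A_C$ or $A_C\rtimes\Z/2\cong\Z^{r(C)}\rtimes\Dih_{|C|}$.
\end{lemma}
\begin{proof}
Conjugate $T$ to the diagonal torus.
The preimage of $\Gamma$ in $\SL_2(\C)$ has its entries in a finitely generated subring of $\C$, and the unit group of such a ring is finitely generated \cite[Chapter~2, \S7]{Lang}.
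So $\Gamma\cap T$ is a finitely generated subgroup of $\C^\times$.
Its torsion subgroup is $C$, and the rest follows from the above facts.
\end{proof}

This is the only place where we use that $\Gamma$ is finitely generated.
Note that $r(C)\leq\vcd\Gamma$, and that an involution is of dihedral type if and only if it lies in a Klein four-subgroup of $\Gamma$.

\begin{lemma}\label{blocks}
Let $t\in C$ be an involution of dihedral type, and let $A=A_C$.
Let $u\in A$ act on the embeddings $\omega$ with $\omega(a)=t$ by multiplying the two values $\omega(b)$, $b\notin\langle a\rangle$, by $u$ from the left.
This makes the $a$--block over $t$ an affine space under $A/A^2\cong\F_2^{\,r(t)+1}$.
\end{lemma}
\begin{proof}
Through $\omega\mapsto\omega(b)$, the block is the set of $N_C$--conjugacy classes in $N_C\setminus A$.
For $s\in N_C\setminus A$ and $u\in A$, we have $usu^{-1}=u^2s$, so the class of $s$ is $A^2s$.
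\end{proof}

For a Klein four-subgroup $U\subset\Gamma$, put $W_U:=N_\Gamma(U)/U\subset\Sthree$.
Let $\nu_j$ be the number of conjugacy classes of such $U$ with $|W_U|=j$.

\begin{lemma}\label{counting}
\begin{enumerate}
\item[(a)] For $n\geq2$, the number of $C\in\CC$ with $n\mid|C|$ is $\lambda_{2n}$.
\item[(b)] For $n\geq3$, the sum of $2^{r(C)}$ over the $C\in\CC$ of dihedral type with $n\mid|C|$ is $\mu_n^*$.
\item[(c)] We have $\alpha=2\nu_1+\nu_2$ and $\beta=2\nu_3+\nu_6$, and
$$\sum_{t\ \mathrm{dihedral}}2^{r(t)+1}=|\Omega|=3\alpha+\beta=2(3\mu_2^*-\beta).$$
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Lemma~\ref{normalizers}.
Let $C$ be of dihedral type and rank $r$, let $A=A_C$, and let $C'\neq1$ be a subgroup of $C$.
Up to conjugacy in $N_C$, the subgroups $\langle C',s\rangle$ with $s\in N_C\setminus A$ are counted by $|A/A^2C'|$.
This number is $2^{r+1}$ if $[C:C']$ is even, and $2^r$ otherwise.
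A dihedral group of order at least six determines its cyclic subgroup of index two.
So if $n\geq 3$ divides $|C|$, then $C$ contributes $2^{r+1}-2^{r+1}+\dots\pm2^r=2^r$ to $\mu_n^*$, which is (b).

A subgroup of type $\Afour$ or $\Sfour$ is determined by its normal Klein four-subgroup, so $\mu_T=\nu_3+\nu_6$ and $\mu_O=\nu_6$.
An involution $t\in U$ is fixed by a transposition of $W_U$ if and only if $t$ is the square of an element of $\Gamma$.
As the transpositions of $W_U$ are conjugate in $W_U$, the number of classes of such pairs $(U,t)$ is $\nu_2+\nu_6$.
By the above count with $C'=\langle t\rangle$ and by (b), it is also $2\mu_4^*$.
Since $\mu_2^*=\mu_2-\mu_4^*$, we get the expressions for $\alpha$ and $\beta$.
Finally, each class $U$ contributes $6/|W_U|$ elements to $\Omega$, and Lemma~\ref{blocks} gives the other count of $\Omega$.
\end{proof}

We need two general facts on equivariant Farrell cohomology \cite[X.4]{Brown}.

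\begin{lemma}\label{general}
Let $\Lambda$ be a group of finite vcd, and $E$ a finite-dimensional $\Lambda$--cell complex.
\begin{enumerate}
\item[(a)] If a normal subgroup $\Lambda'$ acts freely on $E$, and $\Lambda/\Lambda'$ has finite vcd, then $\Farrell^*_{\Lambda/\Lambda'}(E/\Lambda')\cong\Farrell^*_\Lambda(E)$ for any trivial coefficient ring.
This isomorphism is natural in $E$, compatible with restriction to subgroups, and linear over $\Homol^*_\Lambda(E)$.
\item[(b)] If finitely many classes in $\Homol^*_\Lambda(E;\F_2)$ restrict to a basis of $\Homol^*(E;\F_2)$, then they form a basis of $\Farrell^*_\Lambda(E;\F_2)$ over $\Farrell^*(\Lambda;\F_2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Tensor the cellular chain complex $C_*(E)$ with a complete resolution for $\Lambda/\Lambda'$, and with one for $\Lambda$.
The two resulting complexes compute the two sides.
Both are acyclic and consist of projective $\Z\Lambda$--modules; for the first one, this is because the cell stabilizers embed into $\Lambda/\Lambda'$.
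Both agree in high degrees with a projective resolution of $C_*(E)$.
Between acyclic complexes of projectives over a group of finite vcd, chain maps given in high degrees extend to all degrees, uniquely up to homotopy \cite[X.2]{Brown}.
This yields the isomorphism.
It also yields the compatibilities, because they hold for the projective resolutions, on which the classes in $\Homol^*_\Lambda(E)$ act by chain maps.

(b) This is the Leray--Hirsch argument, applied to the multiplicative spectral sequence $\Farrell^i(\Lambda;\Homol^j(E))\Rightarrow\Farrell^{i+j}_\Lambda(E)$.
\end{proof}

Apply (a) to the action of $N_C=\Z^r\rtimes F_C$ on $\R^r$.
With the product cell structure, the chain complex of $\R^r/\Z^r$ has zero differential and consists of $\binom rj$ copies of $\Z(j)$ in degree $j$.
So for any trivial coefficient ring $k$,
\begin{equation}\label{normalizer cohomology}
\Farrell^q(N_C;k)\cong\bigoplus_{j=0}^{r(C)}\Farrell^{q-j}\big(F_C;k\otimes\Z(j)\big)^{\binom{r(C)}{j}} .
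\end{equation}

\begin{proposition}[compare \cite{RahmWendt}]\label{odd primes}
Let $\ell$ be an odd prime, and let $C$ run through the members of $\CC$ of order divisible by $\ell$.
Then $\Farrell^*(\Gamma;k)_{(\ell)}\cong\prod_C\Farrell^*(N_C;k)_{(\ell)}$, and for all $q\in\Z$,
$$\dim\Farrell^q(\Gamma;\F_\ell)=\sum_C2^{r(C)}-\sum_{C\ \mathrm{dihedral}}\ \sum_{j\,:\;q+j\,\equiv\,1,2\bmod4}\binom{r(C)}{j}.$$
\end{proposition}
\begin{proof}
The finite $\ell$--subgroups of $G$ are cyclic, so the first claim is Brown's formula \cite[X.7.4]{Brown}.
Inversion acts on $\Farrell^m(C;\F_\ell)\cong\F_\ell$ by $(-1)^{\lceil m/2\rceil}$.
Hence $\Farrell^{q-j}(\Dih_{|C|};\F_\ell\otimes\Z(j))$ is one-dimensional for $q+j\equiv0,3\bmod4$, and zero otherwise.
Now use \eqref{normalizer cohomology}.
\end{proof}

\section{The exponents}\label{sec:exponents}

For an $a$--block $B$, let $M_B\subset R^B$ be defined by the congruences \eqref{congruences} for the affine subspaces of $B$.
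Let $M_a\subset R^\Omega$ be the direct sum of the $M_B$ over all $a$--blocks, so that $M=\bigcap_aM_a$.

\begin{lemma}\label{basis}
Let $\xi_0,\dots,\xi_r$ be affine coordinates on the $a$--block $B$, and write $\xi_J:=\prod_{j\in J}\xi_j$.
Then the functions $x_a^{|J|}\xi_J$, for $J\subset\{0,\dots,r\}$, form an $R$--basis of $M_B$.
In particular, $M_B$, $M$ and $\RR$ are graded rings.
\end{lemma}
\begin{proof}
Any $f\in R^B$ can be written uniquely as $\sum f_J\,\xi_J$ with $f_J\in R$.
Here $f_J$ is the sum of the values of $f$ on the subspace where the coordinates outside $J$ vanish.
So the congruences force $x_a^{|J|}$ to divide $f_J$.
Conversely, $\xi_J$ sums to zero over every affine subspace of dimension greater than $|J|$.
\end{proof}

Writing $V=\{1,a,b,c\}$, we consider the map of free $R$--modules
$$\varphi:M_a\oplus M_b\oplus M_c\to R^\Omega\oplus R^\Omega,\qquad(f_a,f_b,f_c)\mapsto(f_a-f_c,\,f_b-f_c).$$
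Its kernel is $M$. We denote its cokernel by $Q$.

\begin{lemma}\label{free}
The module $Q$ is finite, and $M$ is $R$--free of rank $|\Omega|$.
The degrees $d_k$ of a homogeneous basis of $M$ satisfy $0\leq d_k\leq\delta+3$.
\end{lemma}
\begin{proof}
A prime ideal of $R$ other than $R_{>0}$ contains at most one of $x_a,x_b,x_c$.
After localizing at it, at least two of $M_a,M_b,M_c$ become $R^\Omega$, so $\varphi$ becomes surjective.
Hence $Q$ is finite.
As $R$ is a polynomial ring in two variables, the second syzygy $M$ of $Q$ is free, and its rank is $|\Omega|$.
For each $\omega\in\Omega$, the function with value $\prod_ax_a^{r(\omega(a))+1}$ at $\omega$ and zero elsewhere lies in $M$.
So the elements of degree at most $\delta+3$ span a submodule of full rank, which bounds the $d_k$.
\end{proof}

We will see in Proposition~\ref{structure} that these $d_k$ are the exponents of Theorem~\ref{main}.
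The next two lemmas are needed only for Theorem~\ref{Sintegers}.

\begin{lemma}\label{duality}
Suppose that all involutions of dihedral type have the same rank $r$.
Then the multiset of the $d_k$ is invariant under $d\mapsto3r+3-d$, and the values $0$ and $3r+3$ both occur $\kappa$ times.
\end{lemma}
\begin{proof}
Let $\Delta$ be the determinant of a basis of $M$ in $R^\Omega$.
At the prime $(x_a)$, the module $M$ agrees with $M_a$; at all other primes of height one, it agrees with $R^\Omega$.
By Lemma~\ref{basis}, it follows that $\Delta=w_3^{(r+1)|\Omega|/2}$.
For $f,g\in M$, the congruences for $fg$ on whole blocks show that
$$\langle f,g\rangle:=w_3^{-(r+1)}\sum_{\omega\in\Omega}f(\omega)g(\omega)$$
lies in $R$.
The Gram determinant of this form is $\Delta^2w_3^{-(r+1)|\Omega|}=1$.
So $M$ is its own dual up to a degree shift by $3r+3$, which gives the symmetry.

The degree zero part of $M$ consists of the functions $\Omega\to\F_2$ which are constant on all blocks.
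Such a function is $\Sthree$--invariant, because $\omega$ and $\omega\circ\sigma$ lie in the same $a$--block when $\sigma$ is the transposition fixing $a$.
So it amounts to a function on the classes of involutions of dihedral type which is constant on the involutions of each Klein four-subgroup.
These functions form a space of dimension $\kappa$.
\end{proof}

\begin{lemma}\label{tetrahedral}
If every Klein four-subgroup of $\Gamma$ lies in a subgroup of type $\Afour$, then
$$\sum_kz^{d_k}=\sum_{t\ \mathrm{dihedral}}(1+z^3)^{r(t)+1}.$$
\end{lemma}
\begin{proof}
For $\sigma\in\Sthree$, the map $\omega\mapsto\omega\circ\sigma$ sends the $\sigma(a)$--blocks to the $a$--blocks by affine bijections.
By assumption, it is the identity of $\Omega$ when $\sigma$ has order three.
So the three partitions into blocks coincide, together with their affine structures.
By Lemma~\ref{basis}, the functions $w_3^{|J|}\xi_J$ on the individual blocks then form a basis of $M$.
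\end{proof}

\section{Reduction to an action of the Klein four-group}\label{sec:reduction}

In this section, all coefficients are $\F_2$.
The inclusion $\Gamma\subset G$ makes $\Farrell^*(\Gamma)$ a $P$--module.
Choose a finite-dimensional $\Gamma$--CW complex $X$ with finite stabilizers, such that every finite subgroup has a contractible fixed point set \cite[VIII.11]{Brown}.
Let $\Gamma\times V$ act on $E:=X\times G$ by
$$(\gamma,v)\cdot(x,g)=(\gamma x,\gamma gv^{-1}).$$
Each of the two factors acts freely.
We are going to study the $V$--space $Y:=\Gamma\backslash E$.

For every finite $F\subset\Gamma$, the manifold $G$ has an $(F\times V)$--equivariant triangulation \cite{Illman}.
By induction over the skeleta of $X$, the space $E$ is therefore equivariantly homotopy equivalent to a finite-dimensional $(\Gamma\times V)$--CW complex.
Such an equivalence passes to quotients and to their fixed point sets, and we make this replacement tacitly when we use cellular chains.

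\begin{proposition}\label{splitting}
There is an isomorphism of $R$--modules
$$R\otimes_P\Farrell^*(\Gamma)\cong\Farrell^*_V(Y),$$
compatible with restriction to subgroups of $\Gamma$.
If the orbit of $(x,g)$ is a $V$--fixed point of $Y$, then restriction to this point is the map $f\otimes u\mapsto f\cdot\omega^*u$, where $\omega(v)=gvg^{-1}$.
\end{proposition}
\begin{proof}
The Borel construction for the action of $\Gamma$ on $E/V=X\times G/V$ is the pull-back of the fibration $BV\to BG$ along $B\Gamma\to BG$.
So we have a map $R\to\Homol^*_\Gamma(E/V)$, which on $P$ factors through $\Homol^*(\Gamma)$.
The ring $R$ is free of rank six over $P$, and a basis restricts to a basis of $\Homol^*(G/V)=R/(w_2,w_3)$, the cohomology of the real flag manifold $\mathrm{SO}(3)/V$.
Lemma~\ref{general} now gives
$$R\otimes_P\Farrell^*(\Gamma)\cong\Farrell^*_\Gamma(E/V)\cong\Farrell^*_{\Gamma\times V}(E)\cong\Farrell^*_V(Y).$$
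The last claim follows from naturality for the inclusion of the $(\Gamma\times V)$--orbit of $(x,g)$, whose stabilizer is the graph of $\omega$.
\end{proof}

The group $\Farrell^*_V(Y)$ depends only on the $2$--torsion sub-complex $\bigcup_{a\neq1}Y^a$, which we now describe.
The element $a$ fixes the orbit of $(x,g)$ if and only if $gag^{-1}$ lies in $\Gamma$ and fixes $x$.
Hence
$$Y^a=\coprod_tY_{a,t},\qquad Y_{a,t}:=N_t\backslash\big(X^t\times\{g\in G\mid gag^{-1}=t\}\big).$$
Likewise, since $V$ is its own centralizer, $Y^V=\coprod_{\omega\in\Omega}X^{\omega(V)}$.
So $Y^V$ has one contractible component for each $\omega\in\Omega$, and $\Homol^*_V(Y^V)=R^\Omega$.
We write $\widehat R:=\Farrell^*(V)$.

\begin{lemma}\label{tori}
Let $t$ be of dihedral type, and let $B$ be the $a$--block over $t$.
Restriction to the $V$--fixed points maps $\Homol^*_V(Y_{a,t})$ isomorphically onto $M_B$.
Furthermore, $\Farrell^*_V(Y_{a,t})=M_B\otimes_R\widehat R$.
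\end{lemma}
\begin{proof}
Conjugating $\Gamma$ in $G$ does not change the $V$--space $Y$, so we may assume $V\subset\Gamma$ and $t=a$.
Let $T=\C^\times$ be the torus containing $t$, let $A=\Gamma\cap T$, and let $b\in V\setminus\langle a\rangle$.
Then $Y_{a,t}=A\backslash(X^t\times T)$.
The element $a$ acts trivially on it, and $b$ acts by $(x,g)\mapsto(bx,g^{-1})$.

The universal cover is the contractible space $X^t\times\C$.
Its deck group is $\widetilde A:=\exp^{-1}(A)\cong\Z^{r(t)+1}$, acting by $z\cdot(x,y)=(e^zx,\,y+z)$, and $b$ lifts to $(x,y)\mapsto(bx,-y)$.
So $Y_{a,t}$ is homotopy equivalent to a torus, and its Borel construction is a classifying space for
$$\Pi:=\langle a\rangle\times\big(\widetilde A\rtimes\langle b\rangle\big).$$
As $-1=t$ lies in $A$, the exponential identifies $\widetilde A/2\widetilde A$ with $A/A^2$.
Choose linear coordinates $\xi_0,\dots,\xi_{r(t)}$ on this vector space, and extend them to homomorphisms $\eta_j:\Pi\to\F_2$ vanishing on $a$ and $b$.
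The square-free monomials $\eta_J$ restrict to a basis of the cohomology of the torus.
So they form an $R$--basis of $\Homol^*_V(Y_{a,t})$, and by Lemma~\ref{general}(b) an $\widehat R$--basis of $\Farrell^*_V(Y_{a,t})$.

For $z\in\widetilde A$, the subgroup $\langle a,zb\rangle$ of $\Pi$ fixes the points $(x,z/2)$ with $e^zbx=x$.
These points lie over the component of $Y^V$ with $\omega(b)=e^{z/2}be^{-z/2}=e^zb$.
On this subgroup, $\eta_j$ restricts to $\xi_j(z)\,x_a$.
Thus $\eta_J$ restricts to the function $x_a^{|J|}\xi_J$ on $B$, and Lemma~\ref{basis} concludes the proof.
\end{proof}

Let $Y'$ be the union of the $Y_{a,t}$ over all $a$ and all $t$ of dihedral type.
In order to glue its pieces, we need the $R$--module structure of $\widehat R$.
If $u\in\widehat R$ has degree $-n<0$, then multiplication by $u$ is an $R$--linear map $R_{\geq n}\to R$ of negative degree.
It vanishes, because every $R$--linear map $R_{\geq n}\to R$ is multiplication by an element of $R$.
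So $\widehat R=R\oplus I$ as an $R$--module, with $I:=\widehat R^{<0}$.
By Tate duality, $I$ is the graded dual of $R$, shifted so that its socle has degree $-1$.

\begin{lemma}\label{gluing}
Restriction to $Y^V$, followed by the projection $\widehat R\to R$, maps $\Farrell^*_V(Y')$ onto $M$.
In each degree, the kernel of this map has the same dimension as $M\otimes_RI$.
\end{lemma}
\begin{proof}
The space $Y'$ is the union of the three sub-complexes $Y'\cap Y^a$, any two of which intersect in $Y^V$.
By Lemma~\ref{tori}, the Mayer--Vietoris sequence of this union reads
$$\cdots\to\Farrell^q_V(Y')\to\big((M_a\oplus M_b\oplus M_c)\otimes_R\widehat R\big)_q\xrightarrow{\ \varphi\otimes\widehat R\ }\big(\widehat R^\Omega\oplus\widehat R^\Omega\big)_q\to\Farrell^{q+1}_V(Y')\to\cdots .$$
The middle map is the direct sum of $\varphi$ and $\varphi\otimes I$.

The Koszul complex shows that $\Tor_i^R(\F_2,I)$ vanishes for $i\neq2$, and is one-dimensional of degree $1$ for $i=2$.
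By induction on the length of the finite module $Q$, we get $\Tor_i^R(Q,I)=0$ for $i\neq 2$, and $\dim\Tor_2^R(Q,I)_q=\dim Q_{q-1}$.
We can compute these groups with the free resolution
$$0\to M\to M_a\oplus M_b\oplus M_c\xrightarrow{\ \varphi\ }R^\Omega\oplus R^\Omega\to Q\to0 .$$
It follows that $\varphi\otimes I$ is surjective, with kernel $(M\otimes I)/\Tor_2^R(Q,I)$.
So we obtain exact sequences
$$0\to Q_{q-1}\to\Farrell^q_V(Y')\to M_q\oplus\big((M\otimes I)/\Tor_2^R(Q,I)\big)_q\to0 .$$
The map of the lemma is the component with values in $M_q$.
In the dimension of its kernel, the two occurrences of $\dim Q_{q-1}$ cancel.
\end{proof}

We now descend from $R$ to $P$.
Put $H:=\prod_{t\text{ cyclic}}\Farrell^*(N_t)$, and consider the $P$--linear map
$$\res:\Farrell^*(\Gamma)\to(R^\Omega)^{\Sthree}\times H .$$
Its first component is $u\mapsto(\omega^*u)_\omega$ in non-negative degrees and zero in negative degrees; its second component consists of the restrictions.

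\begin{proposition}\label{structure}
The $P$--module $\RR$ is free, with basis in the degrees $d_k$ of Lemma~\ref{free}.
The image of $\res$ is $\RR\times H$, and its kernel has dimension $\sum_kp(d_k-4-q)$ in degree $q$.
Hence for all $q\in\Z$,
\begin{equation}\label{all degrees}
\dim\Farrell^q(\Gamma)=\sum_{t\ \mathrm{cyclic}}2^{r(t)}+\sum_k\big(p(q-d_k)+p(d_k-4-q)\big).
\end{equation}
\end{proposition}
\begin{proof}
For $t$ of cyclic type, $Y_t:=\coprod_aY_{a,t}$ contains no $V$--fixed points.
So the $2$--torsion sub-complex of $Y$ is the disjoint union of $Y'$ and these $Y_t$.
Now $Y_t$ is also the whole $2$--torsion sub-complex of $N_t\backslash E$, since $t$ is the only involution in $N_t$.
Applying Proposition~\ref{splitting} to $\Gamma$ and to the $N_t$, we obtain
$$R\otimes_P\Farrell^*(\Gamma)\cong\Farrell^*_V(Y')\times(R\otimes_PH),$$
where the second component is induced by the restrictions.

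The multiplication map $R\otimes_P(R^\Omega)^{\Sthree}\to R^\Omega$ is injective: its source is torsion-free over $P$, and by Galois descent it becomes bijective over the fraction field of $P$.
So by Proposition~\ref{splitting} and Lemma~\ref{gluing}, the map $R\otimes_P\res$ has image $M\times(R\otimes_PH)$, and its kernel has the Hilbert series of $M\otimes_R I$.

As $R$ is faithfully flat over $P$, the image of $\res$ is a product $\mathcal J\times H$ with $R\otimes_P\mathcal J\cong M$.
The graded $P$--module $\mathcal J$ is a direct summand of $M$, so it is free, and its basis has the degrees $d_k$.
Taking invariants gives $\mathcal J=M^{\Sthree}=\RR$.

A $P$--basis of $R$ has generating polynomial $(1+z)(1+z+z^2)$.
Therefore the Hilbert series of the kernel of $\res$, a Laurent series in $z^{-1}$, is
$$\sum_k\frac{z^{d_k-1}}{(1-z^{-1})^2(1+z)(1+z+z^2)}=\sum_k\frac{z^{d_k-4}}{(1-z^{-2})(1-z^{-3})}.$$
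Finally, $\dim\Farrell^q(N_t)=2^{r(t)}$ for $t$ of cyclic type, by \eqref{normalizer cohomology}.
\end{proof}

\section{The Farrell cohomology of subgroups of $\PGL_2(\C)$}\label{sec:Farrell}

In this section, we prove Theorems~\ref{main} and~\ref{integral}.
The remaining ingredient is a Farrell cohomology form of the rank two case of Henn's centralizer spectral sequence \cite{Henn}; compare also the local formulae of Webb \cite{Webb} and Adem \cite{Adem}.
The previous section will tell us from which degree on it breaks up into short exact sequences.

For a Klein four-subgroup $U$, let $\St$ be the kernel of the augmentation $\Z_{(2)}[U\setminus\{1\}]\to\Z_{(2)}$.
This Steinberg module is free over a Sylow $2$--subgroup of $\Sthree$, hence projective over $\Z_{(2)}[W_U]$.
For $k=\F_2$ or $\Z_{(2)}$, put
$$\Theta^q(k):=\bigoplus_U\Hom_{W_U}\big(\St,\Farrell^q(U;k)\big),$$
the sum running through the conjugacy classes of Klein four-subgroups.

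\begin{lemma}\label{Henn sequence}
There is a long exact sequence, compatible with the Bockstein maps,
$$\cdots\to\Farrell^q(\Gamma;k)\to\bigoplus_t\Farrell^q(N_t;k)\xrightarrow{\ \Phi^q(k)\ }\Theta^q(k)\to\Farrell^{q+1}(\Gamma;k)\to\cdots .$$
The map $\Phi^q(\F_2)$ is surjective for all $q\geq\delta-1$.
For $q\geq1$,
$$\dim\Theta^q(\F_2)=\alpha(q+1)+\beta\left\lfloor\frac{q+2}{3}\right\rfloor\qquad\text{and}\qquad\Theta^{q+1}(\Z_{(2)})\cong(\Z/2)^{\alpha e_q+\beta p(q-1)} .$$
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the graph whose vertices are the subgroups of $\Gamma$ of types $\Z/2$ and $\Dih_2$, and whose edges are the inclusions.
By Brown's theorem \cite[X.7]{Brown}, $\Farrell^*(\Gamma;k)\cong\Farrell^*_\Gamma(\mathcal G;k)$.
Let $\mathcal G_0$ be the set of vertices of type $\Z/2$.
The $\Z_{(2)}$--homology of the pair $(\mathcal G,\mathcal G_0)$ is concentrated in degree one, with one copy of $\St$ for each Klein four-subgroup.
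So
$$\Farrell^{q+1}_\Gamma(\mathcal G,\mathcal G_0;k)\cong\bigoplus_U\Farrell^q\big(N_\Gamma(U);\Hom(\St,k)\big)\cong\Theta^q(k).$$
Here, the second isomorphism is Shapiro's lemma if $\St$ is replaced by a free $\Z_{(2)}[W_U]$--module, and it passes to direct summands.
Our sequence is that of the pair.

By Proposition~\ref{structure} and the bound $d_k\leq\delta+3$, the map $\res$ is injective in degrees $q\geq\delta$.
It factors through $\bigoplus_t\Farrell^q(N_t;\F_2)$, because every Klein four-subgroup centralizes an involution.
By exactness, $\Phi^{q-1}(\F_2)$ is then surjective.

Let $Z$ be a finite $\F_2[\Sthree]$--module, and $s(Z):=\dim\Hom_{\Sthree}(\St,Z)$.
For a subgroup $W$ of order $1,2,3,6$, the dimension of $\Hom_W(\St,Z)$ is $2\dim Z$, $\dim Z$, $2s(Z)$, $s(Z)$, respectively.
Moreover, $s(Z)$ is the multiplicity of a given primitive cube root of unity as an eigenvalue of an element of order three.
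On $R_q$, this multiplicity is the number of $0\leq i\leq q$ with $2i-q\equiv1\bmod3$, which is $\lfloor(q+2)/3\rfloor$.
Lemma~\ref{counting}(c) now gives $\dim\Theta^q(\F_2)$.

For $q\geq1$, the group $\Homol^q(V;\Z)$ is killed by $2$, so we have exact sequences
$$0\to\Theta^q(\Z_{(2)})\to\Theta^q(\F_2)\to\Theta^{q+1}(\Z_{(2)})\to0,$$
and $\Theta^1(\Z_{(2)})=0$.
The last claim follows by induction, since $e_q+e_{q-1}=q+1$ and $p(q-1)+p(q-2)=\lfloor(q+2)/3\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Parts (a) and (c) follow from Lemmas~\ref{basis} and~\ref{free} and Proposition~\ref{structure}.
For (b), recall that $\dim\Homol^m(\Dih_n;\F_2)=m+1$ when $n$ is even.
So for large $q$ and $t$ of dihedral type, \eqref{normalizer cohomology} gives $\dim\Farrell^q(N_t;\F_2)=2^{r(t)}\big(q+1-\frac{r(t)}2\big)$.
By Lemma~\ref{Henn sequence}, the dimension of $\Farrell^q(\Gamma;\F_2)$ for large $q$ is
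$$\sum_t2^{r(t)}+\sum_{t\text{ dihedral}}2^{r(t)}\Big(q-\frac{r(t)}{2}\Big)-\alpha(q+1)-\beta\left\lfloor\frac{q+2}{3}\right\rfloor .$$
Inserting $\sum_{t\text{ dihedral}}2^{r(t)}=3\mu_2^*-\beta$ and $\alpha=2\mu_2^*-\beta$, we find that this is $h(q)$.

The function $\tilde p(n):=p(n)-p(-5-n)$ satisfies $\tilde p(n+6)=\tilde p(n)+1$ for all $n\in\Z$.
By \eqref{all degrees}, the equation
$$h(q)=\sum_{t\text{ cyclic}}2^{r(t)}+\sum_k\tilde p(q-d_k)$$
holds for large $q$.
Both sides are affine functions on each residue class modulo $6$, so it holds for all $q$.
Subtracting it from \eqref{all degrees} leaves $\sum_k\big(p(d_k-4-q)+p(d_k-5-q)\big)$.
The $k$--th term of this sum is $\lfloor(d_k-q-1)/3\rfloor$ if $d_k>q$, and zero otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
Let $m\geq\max(\delta,1)$.
As $\Theta^m(\Z_{(2)})$ is killed by $2$, each of its elements is the integral Bockstein of an element of $\Theta^{m-1}(\F_2)$.
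By Lemma~\ref{Henn sequence}, we can lift the latter along $\Phi^{m-1}(\F_2)$.
The Bockstein of this lift is a preimage of order at most two of the given element.
So $\Phi^m(\Z_{(2)})$ is a split surjection.
Using this for $m=q$ and $m=q+1$, we get
$$\Farrell^{q+1}(\Gamma;\Z)_{(2)}\oplus(\Z/2)^{\alpha e_q+\beta p(q-1)}\cong\bigoplus_t\Farrell^{q+1}(N_t;\Z)_{(2)} .$$
We add the odd primary parts from Proposition~\ref{odd primes}, and expand the right hand side with \eqref{normalizer cohomology}.
It remains to pass to homology.
For $q>\vcd\Gamma$, the groups $\Homol_q(\Gamma;\Z)$ and $\Homol_{q+1}(\Gamma;\Z)$ have finite exponent by the transfer, so the finite group $\Farrell^{q+1}(\Gamma;\Z)$ is the Pontryagin dual of $\Homol_q(\Gamma;\Z)$.
Likewise $\Farrell^{q+1-j}(F_C;\Z(j))\cong\Homol_{q-j}(F_C;\Z(j))$, since $j\leq r(C)<q$.
\end{proof}

\section{The Farrell cohomology of lattices and $S$--arithmetic groups}\label{sec:arithmetic}

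\subsection{Lattices and rings of integers}

\begin{proof}[Proof of Corollary~\ref{lattices}]
An irreducible lattice $\Gamma$ projects injectively to each factor, so it is a subgroup of $G$.
It is finitely generated, has finitely many conjugacy classes of finite subgroups, and $\vcd\Gamma\geq\dim\mathcal X-1$, where $\mathcal X$ is the associated product of hyperbolic planes and hyperbolic $3$--spaces.
For $m+n=1$, this is classical.
For $m+n>1$, the lattice is arithmetic \cite{Margulis} of $\Q$--rank at most one, and these properties follow from \cite{BorelSerre1}.

A Klein four-subgroup $U=\{1,t_1,t_2,t_3\}$ fixes a point of $\mathcal X$.
On the tangent space of each factor, it acts faithfully through $\mathrm O(2)$ or $\mathrm{SO}(3)$, hence without non-zero fixed vectors.
Each non-trivial character of $U$ is trivial on exactly one $t_i$, so $\sum_i\dim\mathcal X^{t_i}=\dim\mathcal X$.
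The group $\Z^{r(t_i)}$ acts freely and properly on the contractible manifold $\mathcal X^{t_i}$, so $r(t_i)\leq\dim\mathcal X^{t_i}$.
Therefore $\delta\leq\dim\mathcal X\leq\vcd\Gamma+1$.
\end{proof}

\begin{lemma}\label{ranks}
Let $\Gamma$ have finite index in $\PSL_2(\ringO_{K,S})$.
Then $r(C)=\rho_\ell$ for every prime $\ell$ dividing $|C|$.
Consequently, $h(q)$ equals \eqref{even}, and the dimension in Proposition~\ref{odd primes} equals \eqref{odd}.
\end{lemma}
\begin{proof}
An element of order $\ell$ in $C$ lifts to a matrix $\gamma$ of order $2\ell$.
The algebra $K[\gamma]$ is $K\times K$ if $\zeta_{2\ell}\in K$, and otherwise it is the quadratic extension $K(\zeta_{2\ell})$.
Up to finite index and sign, $A_C$ is the group of norm one units in an $\ringO_{K,S}$--order of this algebra.
By Dirichlet's unit theorem, its rank is $\rho_\ell$.
The two formulae now follow from Lemma~\ref{counting}.
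\end{proof}

\begin{proof}[Proof of Theorem~\ref{integers}]
When $S$ consists of the infinite places, our two definitions of $\rho_\ell$ agree, and $\Gamma$ is an irreducible lattice.
So Corollary~\ref{lattices} and Lemma~\ref{ranks} give the dimension formulae.
By Lemmas~\ref{counting} and~\ref{ranks}, the numbers of conjugacy classes and the $\rho_\ell$ tell us, for each $n\geq2$, how many $C\in\CC$ of each type have order divisible by $n$.
By M\"obius inversion, they tell us how many have order exactly $n$.
So they determine all the data in Theorem~\ref{integral}.
\end{proof}

\subsection{Rings of $S$--integers}

\begin{proof}[Proof of Theorem~\ref{Sintegers}, except for part (c)]
The claim at odd primes is contained in Lemma~\ref{ranks}.
If $\mu_2=0$, there are no exponents, and Theorem~\ref{main}(b) gives $h(q)$ in all degrees.
Otherwise $\delta=3\rho_2$, and by Lemma~\ref{duality} the largest exponent is $3\rho_2+3$, with multiplicity $\kappa\geq1$.
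So the sum in Theorem~\ref{main}(b) is positive precisely for $q<3\rho_2$, and equals $\kappa$ for $q=3\rho_2-1$.
This proves (a).

For (b), lift two generators of a Klein four-subgroup to matrices $u,v\in\SL_2(\ringO_{K,S})$.
They satisfy $u^2=v^2=-1$ and $uv=-vu$.
The matrix $w:=\frac12(1+u)(1+v)$ has determinant one, and generates a binary tetrahedral group with $u$ and $v$.
Let $\mathfrak p\notin S$ be a prime above $2$.
Modulo $\mathfrak p$, the matrices $1+u$ and $1+v$ commute and have square zero.
Commuting nilpotent $2\times2$ matrices over a field have product zero, and $2$ is a uniformizer at $\mathfrak p$ by assumption.
So $w$ is integral at $\mathfrak p$, and lies in $\SL_2(\ringO_{K,S})$.
Thus Lemma~\ref{tetrahedral} applies.
As $\alpha=0$ here, Lemma~\ref{counting}(c) shows that there are $2^{-\rho_2-1}\beta$ classes of involutions of dihedral type.
\end{proof}

\begin{remark}
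If $K$ has $s_1$ real and $s_2$ complex places, and $S$ contains $s$ finite places, then $\vcd\Gamma=2s_1+3s_2+s-1$ by \cite{BorelSerre2}.
For $i\in K$, we have $3\rho_2=3s_2+3s-3$.
So if moreover $\mu_2>0$ and $s\geq2$, then Formula~\eqref{even} fails in exactly $2s-3$ degrees above the vcd.
By Proposition~\ref{structure}, the group $\Homol^{3\rho_2-1}(\Gamma;\F_2)$ then contains non-zero classes which are annihilated by $w_2$ and $w_3$.
This contrasts with the freeness over the ring of Chern classes which Rahm and Wendt \cite{RahmWendt} have established for the Farrell cohomology at odd primes.
\end{remark}

\subsection{Two groups with the same numbers of conjugacy classes}
It remains to prove Theorem~\ref{Sintegers}(c).
Let $\ringO:=\Z[i,\frac16]$, a principal ideal domain whose unit group is generated by $i$, $1+i$ and $3$.
The group $\Lambda:=\PSL_2(\ringO)$ has vcd $4$ and $\rho_2=2$.
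Let $U\subset\Lambda$ be the Klein four-group generated by
$$t=\begin{pmatrix}i&0\\0&-i\end{pmatrix}\qquad\text{and}\qquad s=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Since $2i$ is a unit, a matrix in $\SL_2(\ringO)$ with square $-1$ splits $\ringO^2$ into two free eigenmodules of rank one.
So all involutions of $\Lambda$ are conjugate to $t$.
The centralizer of $t$ in $\Lambda$ is $N=A\rtimes\langle s\rangle$, where $A\cong\ringO^\times/\{\pm1\}$ is the diagonal subgroup.

For $n=5$ and $n=7$, reduction modulo $n$ gives a surjection $\pi$ from $\Lambda$ onto $\PSL_2(\F_5)\times\PSL_2(\F_5)$, respectively $\PSL_2(\F_{49})$.
We put
$$\Gamma_n:=U\cdot\ker\pi .$$

\begin{lemma}\label{same numbers}
Both $\Gamma_5$ and $\Gamma_7$ have $\lambda_4=6$ and $\mu_2=8$, and no other non-trivial finite subgroups.
All their involutions are of dihedral type, and two classes of them lie over each involution of $\pi(U)$.
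\end{lemma}
\begin{proof}
The non-trivial torsion elements of $\Lambda$ have trace $0$ or $\pm1$, so $\ker\pi$ is torsion-free.
Hence the finite subgroups of $\Gamma_n$ embed into $\pi(U)\cong\Dih_2$.

Let $Z$ be the centralizer of $\pi(t)$ in $\pi(\Lambda)$.
For $n=5$, it is $(\Z/2)^4$.
The units $i$ and $1+i$ reduce to $(2,3)$ and $(3,4)$, so $\pi(A)$ has order $4$.
For $n=7$, the group $Z$ is dihedral of order $48$.
The three generators of $\ringO^\times$ become squares in $\F_{49}$, and $1+i$ has order $24$ there, so $\pi(A)$ has order $12$.
In both cases, $\pi(N)$ has index two in $Z$, and $\pi(A)$ is normal in $Z$.

The involutions over $\pi(t)$ are the $gtg^{-1}$ with $\pi(g)\in Z$, and their classes under $\ker\pi$ correspond to the two cosets of $\pi(N)$ in $Z$.
As $U\subset N$, these two classes remain distinct in $\Gamma_n$.
The set $g(N\setminus A)g^{-1}$ consists of involutions commuting with $gtg^{-1}$, and its image $\pi(N)\setminus\pi(A)$ contains $\pi(s)$.
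So $gtg^{-1}$ is of dihedral type in $\Gamma_n$.

By the proof of Theorem~\ref{Sintegers}(b), $U$ lies in a subgroup of $\Lambda$ of type $\Afour$.
That subgroup normalizes $\Gamma_n$, so the same holds over the other two involutions of $\pi(U)$.
Thus $\lambda_4=6$, and Lemma~\ref{counting}(c) gives $6\mu_2=|\Omega|=6\cdot2^3$.
\end{proof}

\begin{lemma}\label{components}
We have $\kappa=1$ for $\Gamma_5$, and $\kappa=2$ for $\Gamma_7$.
\end{lemma}
\begin{proof}
The graph which defines $\kappa$ has six vertices, and each component contains a vertex over each of the three involutions of $\pi(U)$.

Let $n=5$.
It suffices to connect the two vertices over $\pi(s)$.
Write $\pi(t)=(\bar t,\bar t)$ and $\pi(s)=(\bar s,\bar s)$.
The element $g=\diag(1+i,(1+i)^{-1})$ has image $(\bar t,1)$.
So $s$ and $gsg^{-1}$ both lie over $\pi(s)$, and both commute with $t$.
If they were conjugate in $\Gamma_5$, then $\pi(g)$ would lie in the image of the centralizer of $s$ in $\Lambda$.
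But each element of $\pi(N)$ has both or none of its components in $\langle\bar t\rangle$; so by conjugation, each element of that image has both or none of its components in $\langle\bar s\rangle$.
This fails for $(\bar t,1)$.
Hence $\kappa=1$.

Let $n=7$.
Let $\tau\in\Lambda$ be an involution, and let $\sigma,\sigma'\neq\tau$ be involutions which commute with $\tau$ and have the same image under $\pi$.
We claim that $\sigma$ and $\sigma'$ are conjugate under $\ker\pi$.
We may assume $\tau=t$.
Then $\sigma$ is anti-diagonal, and $\sigma'=\diag(\varepsilon,\varepsilon^{-1})\,\sigma$ for a unit $\varepsilon\equiv1\bmod7$.
The matrix $g=\diag(\varepsilon,1)$ conjugates $\sigma$ to $\sigma'$.
Let $g'\in\GL_2(\ringO)$ act by $\varepsilon^{-1}$ and by $1$ on the two eigenmodules of $\sigma$.
Then $gg'$ has determinant one, is congruent to the identity modulo $7$, and still conjugates $\sigma$ to $\sigma'$.
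This proves the claim.
It shows that all Klein four-subgroups of $\Gamma_7$ through a given involution meet the same three conjugacy classes.
So the graph consists of two triangles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Sintegers}(c)]
By Lemma~\ref{same numbers}, Formula~\eqref{even} takes the value $8q-16$ for both $\Gamma_5$ and $\Gamma_7$.
In degree $q=5=3\rho_2-1$, Theorem~\ref{Sintegers}(a) and Lemma~\ref{components} give
$$\dim\Homol_5(\Gamma_5;\F_2)=24+1\qquad\text{and}\qquad\dim\Homol_5(\Gamma_7;\F_2)=24+2 .$$
Here we have used that $5$ exceeds the vcd, so that the Farrell cohomology is dual to the homology.
\end{proof}

\end{document}
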